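\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Eigenpolynomials of degenerate exactly solvable operators]{The largest root and the asymptotic zero distribution of eigenpolynomials of degenerate exactly solvable operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{30C15, 30E15, 34L20, 34M60}
\keywords{Exactly solvable operators, eigenpolynomials, asymptotic zero distribution, Bergkvist's conjecture}

\begin{abstract}
Bergkvist conjectured that the largest modulus $r_n$ of a root of the $n$th eigenpolynomial of a degenerate exactly solvable operator satisfies $r_n\sim cn^d$ with an explicit exponent $d$, and that the rescaled roots have a limiting distribution supported on a tree. We settle both conjectures. For every operator, $r_n$ has the exact order $n^d$. Under a phase condition, which holds whenever a single term of the operator determines $d$, the limit of $r_n/n^d$ exists and we compute it. In general, however, neither $r_n/n^d$ nor the root-counting measures converge. For operators with linear coefficients, we show that this failure requires an arithmetic resonance, whereas the tree property fails on an open set of such operators.
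\end{abstract}

\maketitle

\section{Introduction and main results}

A differential operator with complex polynomial coefficients
\[
 T=\sum_{j=1}^{k}Q_j(z)D^j,\qquad D=\frac{\dd}{\dd z},\quad Q_k\neq0,
\]
is called \emph{exactly solvable} if $\deg Q_j\le j$ for all $j$, with equality for at least one $j$. Let $\ell$ be the largest index with $\deg Q_\ell=\ell$. We normalize $T$ so that $Q_\ell$ is monic. In the monomial basis, $T$ is triangular with diagonal entries $\lambda_n\sim n^\ell$, which depend polynomially on $n$. Hence, for all large $n$, there is a unique monic polynomial $p_n$ of degree $n$ with $Tp_n=\lambda_np_n$. The Jacobi, Laguerre, and Hermite polynomials arise for $k=2$.

The \emph{non-degenerate} case $\ell=k$ is well understood. Answering questions of Masson and Shapiro~\cite{MS}, Bergkvist and Rullg{\aa}rd~\cite{BR} proved that the roots of $p_n$ stay bounded and that their distribution converges to a measure supported on a tree. Related spectral pencils are studied in~\cite{BBS}.

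This paper concerns the \emph{degenerate} case $\ell<k$, in which
\[
 r_n:=\max\{|z| \mid p_n(z)=0\}
\]
tends to infinity. For $j>\ell$ with $Q_j\ne0$, let $\alpha_j$ be the leading coefficient of $Q_j$ and $m_j:=j-\deg Q_j$. Put
\[
 d:=\max_j\frac{j-\ell}{m_j},
\]
and let $A$ be the set of indices at which the maximum is attained. Denote by $\mu_n$ the root-counting probability measure of
\[
 P_n(z):=n^{-dn}p_n(n^dz).
\]
Bergkvist~\cite{B} formulated the following conjectures, the first being her Main Conjecture.
\begin{enumerate}
 \item[(B1)] The sequence $r_n/n^d$ has a finite positive limit.
 \item[(B2)] The measures $\mu_n$ converge weakly, and the support of the limit is a tree.
\end{enumerate}
She supported them by numerical experiments and by estimates for special classes of operators, and she derived an algebraic equation for the Cauchy transform of the conjectured limit. A lower bound for $r_n$ valid for all degenerate operators is due to Bergkvist and Bj\"ork~\cite{BB}, and we claim no novelty for the first inequality in~\eqref{eq:order} below.

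Our first result shows that the exponent $d$ is always correct and proves (B1) for a large class of operators. Let $c_T$ be the least $c>0$ such that
\begin{equation}\label{eq:cT}
 \sum_{j\in A}|\alpha_j|\,c^{-m_j}w^j\le w^\ell-1\quad\mbox{ for some } w>1.
\end{equation}
The least value exists, since the number $c$ giving equality depends continuously on $w$ and tends to infinity as $w\to1$ and as $w\to\infty$.

\begin{thm}\label{thm:order}
For every degenerate exactly solvable operator,
\begin{equation}\label{eq:order}
 0<\liminf_{n\to\infty}\frac{r_n}{n^d}\le\limsup_{n\to\infty}\frac{r_n}{n^d}\le c_T,
\end{equation}
and the Cauchy transform $C$ of any weak limit point of $\mu_n$ satisfies
\begin{equation}\label{eq:alg}
 z^\ell C(z)^\ell+\sum_{j\in A}\alpha_jz^{\deg Q_j}C(z)^j=1\quad\mbox{ a.e. in }\C.
\end{equation}
If there is $\omega$ with $|\omega|=1$ and $\alpha_j\omega^{m_j}<0$ for all $j\in A$, then $r_n/n^d\to c_T$. In particular, if $A=\{j\}$, then
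\begin{equation}\label{eq:single}
 \lim_{n\to\infty}\frac{r_n}{n^d}=\left[|\alpha_j|\,\frac{j-\ell}{\ell}\left(\frac{j}{j-\ell}\right)^{j/\ell}\right]^{1/m_j}.
\end{equation}
\end{thm}

The other results concern operators with linear coefficients,
\begin{equation}\label{eq:lin}
 T=z\,q(D)+\tilde q(D),\qquad q(0)=\tilde q(0)=0,\quad q'(0)=1,\quad \deg q\ge2,
\end{equation}
where $q$ and $\tilde q$ are polynomials. These operators are degenerate with $\ell=d=1$. Both conjectures fail already in this class.

\begin{thm}\label{thm:counter}
There exist a real polynomial $q$, a positive integer $M$, and numbers $R>\epsilon>0$ such that, for $T=zq(D)$ and all large $n$,
\[
 r_n\le(R-\epsilon)n\ \mbox{ if } n\equiv0 \pmod M,\qquad r_n>Rn\ \mbox{ if } n\equiv1 \pmod{2M}.
\]
Moreover, the sequence $\mu_n$ has no weak limit.
\end{thm}

The cause is arithmetic. Call $q$ \emph{resonant} if some linear combination of the residues of $1/q$ with integer coefficients belongs to the interval $(0,1)$.

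\begin{thm}\label{thm:nonres}
Let $T$ be as in~\eqref{eq:lin} with $q$ non-resonant. Then $\mu_n$ converges weakly to a measure $\mu$, and $r_n/n\to\max\{|z|\mid z\in\supp\mu\}$. Almost every complex $q$ of a given degree is non-resonant.
\end{thm}

In contrast, no genericity assumption restores the tree property in this class.

\begin{thm}\label{thm:cycle}
For some $k$, there is a non-empty open set of polynomials $q$ of degree $k$, normalized as in~\eqref{eq:lin}, such that, for any $\tilde q$, the support of every weak limit point of $\mu_n$ disconnects the plane. In particular, it is not a tree.
\end{thm}

Our use of exact representations is in the spirit of the work of Blaschke and \v Stampach~\cite{BS} on Lommel polynomials. They write the polynomial as a sum of transcendental terms of known exponential size, one of which carries a connection coefficient $\sin\pi\nu$, and they locate the roots by comparing the exponents. For a general $T$ no such formula is available, but we show that a sum of exponentials appears after magnifying $p_n$ at its largest root. Comparing its exponents gives Theorem~\ref{thm:order}. In Theorem~\ref{thm:counter} the splitting is exact, and the sine vanishes along an arithmetic progression.

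The sensitivity of zeros to such a factor was discovered by Kuijlaars and McLaughlin~\cite{KM} for Laguerre polynomials with negative parameters proportional to $n$, and our example is modelled on theirs. The new point is to produce this effect with one operator independent of $n$, and at the largest root.

Section~\ref{sec:prelim} collects the tools. The theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:ex} contains examples and the questions that remain open.

\section{Preliminaries}\label{sec:prelim}

\subsection{The method}\label{subsec:method}

For a compactly supported probability measure $\mu$, put
\[
 U_\mu(z):=\int\log|z-\xi|\,\dd\mu(\xi),\qquad C_\mu(z):=\int\frac{\dd\mu(\xi)}{z-\xi}=2\partial_zU_\mu(z).
\]
Thus $U_{\mu_n}=n^{-1}\log|P_n|$ and $C_{\mu_n}=P_n'/(nP_n)$. We use the following standard facts, see~\cite{ST}. Suppose that the supports of $\mu_n$ are uniformly bounded. If $\mu_n\to\mu$ weakly, then the potentials and the Cauchy transforms converge in $L^1_{loc}$, and
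\begin{equation}\label{eq:descent}
 \limsup_{n\to\infty}U_{\mu_n}(z)\le U_\mu(z)\quad\mbox{ for every }z\in\C.
\end{equation}
Since $2\pi\mu=\Delta U_\mu$, almost everywhere convergence of $U_{\mu_n}$ implies weak convergence of $\mu_n$. If, on an open set, $U_\mu$ is the maximum of finitely many harmonic functions whose gradients are pairwise distinct at each point, then $\supp\mu$ consists there of the points where the maximum is attained at least twice.

We need the saddle point method~\cite[Chp.~4, \S7]{O} in the following form.

\begin{lem}\label{lem:saddle}
Let $\varphi$ and $B$ be holomorphic along a closed piecewise smooth contour $\Gamma$, with $e^{n\varphi}B$ single-valued along $\Gamma$. Suppose that $\Re\varphi$ attains its maximum on $\Gamma$ only at $y_1,\dots,y_m$, that these are simple zeros of $\varphi'$, and that at each of them $\Gamma$ passes from one valley of $\Re\varphi$ to the other. Then, uniformly for $\psi=\varphi+E$ with $E$ holomorphic and sufficiently small in a fixed neighborhood of $\Gamma$,
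\[
 \frac1{2\pi\ii}\int_\Gamma e^{n\psi}B\,\dd y=\sum_{j=1}^m\frac{e^{n\psi(\tilde y_j)}}{\sqrt{2\pi n\psi''(\tilde y_j)}}\left(B(\tilde y_j)+O\Big(\frac1n\Big)\right),
\]
where $\tilde y_j$ is the zero of $\psi'$ near $y_j$ and the square roots are suitably chosen.
\end{lem}

The uniformity follows by deforming $\Gamma$ in small fixed discs around the points $y_j$. Outside these discs only an upper bound for $\Re\varphi$ is used, so $e^{n\varphi}$ is allowed to vanish there.

\subsection{Preliminary formulas for the eigenpolynomials}

Define
\[
 H(x,w):=w^\ell-1+\sum_{j\in A}\alpha_jx^{m_j}w^j .
\]
Put $\theta:=zD$ and $x:=n^d/z$. Then
\[
 n^{-\ell}z^iD^j=n^{j-\ell-d(j-i)}\,x^{j-i}\prod_{l=0}^{j-1}\frac{\theta-l}{n}.
\]
For each monomial $z^iD^j$ occurring in $T$, the exponent $j-\ell-d(j-i)$ is non-positive. It vanishes only if $i=j=\ell$, or if $j\in A$ and $i=\deg Q_j$. Therefore the eigenvalue equation reads
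\begin{equation}\label{eq:Hn}
 H_n\big(n^d/z,\theta/n\big)\,p_n=0,
\end{equation}
where the $H_n$ are polynomials of bounded degree, $H_n\to H$ coefficientwise, and powers of the first argument are written on the left. With $w_n:=\theta p_n/(np_n)$, we have
\begin{equation}\label{eq:ric}
 \frac{(\theta/n)^jp_n}{p_n}=\Big(w_n+\frac\theta n\Big)^j1=w_n^j+\dots,
\end{equation}
where each omitted monomial contains a factor $(\theta/n)^lw_n$ with $l\ge1$. Since $w_n(z)$ is the average of $z/(z-\xi)$ over the roots $\xi$ of $p_n$,
\begin{equation}\label{eq:half}
 \Re w_n(z)>1/2\quad\mbox{ for }|z|>r_n.
\end{equation}

For the operators~\eqref{eq:lin}, define near $y=0$
\[
 s(y):=y\exp\int_0^y\Big(\frac1{q(t)}-\frac1t\Big)\dd t,\qquad B(y):=\frac1{q(y)}\exp\int_0^y\frac{\tilde q(t)}{q(t)}\,\dd t,
\]
so that $s'/s=1/q$. The next formula is the classical one for Sheffer polynomials.

\begin{lem}\label{lem:res}
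For $T$ as in~\eqref{eq:lin},
\begin{equation}\label{eq:res}
 P_n(z)=\frac{n!}{n^n}\Res_{y=0}\,e^{nzy}s(y)^{-n}B(y).
\end{equation}
If $\tilde q=0$, then $P_n(z)=n!\,n^{-n}zJ_n(z)$, where $J_n(z):=\Res_{y=0}e^{nzy}s(y)^{-n}$.
\end{lem}

\begin{proof}
The function $F=s^{-n}B=y^{-n-1}(1+O(y))$ satisfies $(qF)'=(\tilde q-n)F$. Since $Te^{zy}=(zq(y)+\tilde q(y))e^{zy}$, integration by parts shows that the monic polynomial $n!\Res e^{zy}F$ is an eigenpolynomial with eigenvalue $n$. If $\tilde q=0$, then $F=-(s^{-n})'/n$, and we integrate by parts once more.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{A lower bound for the largest root}

Let $w(x)$ be the solution of $H(x,w)=0$ which is holomorphic at the origin with $w(0)=1$, and let $\rho$ be the radius of convergence of its Taylor series. The numbers $m_j=(j-\ell)/d$, $j\in A$, are distinct, so $w$ is not constant. If $\rho$ were infinite, the algebraic function $w$ would be a polynomial and would have a zero. This contradicts $H(x,0)=-1$. Thus $\rho<\infty$.

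\begin{lem}\label{lem:ext}
Suppose that, along a subsequence, $R_n\ge r_n$ and $n^d/R_n\to\kappa\in[0,\infty)$. Then $\kappa\le\rho$, and $w_n(R_n/x)\to w(\kappa x)$ locally uniformly in $|x|<1$. Consequently,
\begin{equation}\label{eq:lower}
 \liminf_{n\to\infty}r_n/n^d\ge1/\rho .
\end{equation}
\end{lem}

\begin{proof}
The functions $w_n(R_n/x)$ are holomorphic in $|x|<1$, equal to $1$ at the origin, and bounded by $1/(1-|x|)$. By~\eqref{eq:Hn} and~\eqref{eq:ric}, each limit function $W$ satisfies $H(\kappa x,W(x))=0$ and $W(0)=1$. Hence $W(x)=w(\kappa x)$ and $\kappa\le\rho$. If~\eqref{eq:lower} failed, we could take $R_n=n^d/\kappa$ with some $\kappa>\rho$.
\end{proof}

\subsection{Competing exponentials at the largest root}

The next statement says that an extreme root can occur only where a second exponential competes with the principal one. It also confines the second exponent to a segment.

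\begin{prop}\label{prop:blow}
Let $z_n$ be a root of $p_n$ with $|z_n|=r_n$, and suppose that $x_n:=n^d/z_n\to x_0$ along a subsequence. Assume that $|x_0|<\rho$ and that $w_0:=w(x_0)$ is a simple root of $H(x_0,\cdot)$. Then $H(x_0,\cdot)$ has a root $w_1$ such that
\begin{equation}\label{eq:segment}
 \Im w_1=\Im w_0\quad\mbox{ and }\quad 1-\Re w_0\le\Re w_1<\Re w_0 .
\end{equation}
\end{prop}

\begin{proof}
Put
\[
 f_n(\zeta):=\frac{p_n(z_ne^{\zeta/n})}{p_n(z_ne^{1/n})},\qquad g_n(\zeta):=\frac{f_n'(\zeta)}{f_n(\zeta)}=w_n(z_ne^{\zeta/n}).
\]
In the variable $\zeta$, the operator $\theta/n$ becomes $\dd/\dd\zeta$.

\emph{Step 1: the logarithmic derivative.} By~\eqref{eq:half}, $\Re g_n>0$ for $\Re\zeta>0$. Carath\'eodory's inequality gives $|g_n^{(l)}(\zeta)|\le2\,l!\,|g_n(\zeta)|/(\Re\zeta)^l$ for $l\geq1$. By~\eqref{eq:Hn} and~\eqref{eq:ric}, there is a constant $C_0$ such that
\begin{equation}\label{eq:approx}
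 \big|H_n\big(x_ne^{-\zeta/n},g_n(\zeta)\big)\big|\le\frac{C_0}{\Re\zeta}\quad\mbox{ whenever }\Re\zeta\ge1,\ |g_n(\zeta)-w_0|\le1.
\end{equation}
Let $\eta\in(0,1)$ be small, so that $3\gamma:=\min_{|u-w_0|=\eta}|H(x_0,u)|>0$. Choose $\delta>0$ such that $|w(x_0e^{-\delta})-w_0|<\eta$ and
\[
 |H(x_0e^{-t},u)|\ge2\gamma\quad\mbox{ for } |t|\le2\delta,\ |u-w_0|=\eta.
\]
Choose $K\ge1$ with $C_0/K<\gamma$. For large $n$, \eqref{eq:approx} shows that $|g_n-w_0|\ne\eta$ on the connected set $\{\Re\zeta\ge K,\ |\zeta|\le2\delta n\}$. This set contains the point $\delta n$, and $g_n(\delta n)\to w(x_0e^{-\delta})$ by Lemma~\ref{lem:ext} with $R_n=r_n$. Hence, for large $n$,
\begin{equation}\label{eq:close}
 |g_n(\zeta)-w_0|<\eta\quad\mbox{ for }\Re\zeta\ge K,\ |\zeta|\le2\delta n .
\end{equation}

\emph{Step 2: compactness.} The functions $g_n$ have positive real part and are bounded at $\zeta=K$. Thus $g_n$, and therefore $f_n$, are locally uniformly bounded in $\Re\zeta>0$. For $\Re\zeta\ge0$ and $t\ge0$, we have
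\begin{equation}\label{eq:refl}
 |f_n(\zeta)|\le|f_n(\zeta+t)|\quad\mbox{ and }\quad|f_n(-\bar\zeta)|\le e^{-\Re\zeta}|f_n(\zeta)|.
\end{equation}
The first inequality follows from $\Re g_n>0$. The second one is the classical reflection inequality for a polynomial with all roots in a disc. It is obtained by applying $|1-be^t|\le|e^t-b|$, valid for $|b|\le1$ and $t\ge0$, to each linear factor of $p_n$.

Hence the $f_n$ are locally uniformly bounded in $\C$, and a subsequence converges to an entire function $f$ with $f(0)=0$ and $f(1)=1$. By~\eqref{eq:Hn}, $H(x_0,\dd/\dd\zeta)f=0$. So $f$ is an exponential polynomial whose exponents are roots of $H(x_0,\cdot)$.

\emph{Step 3: the exponents.} Put $h(\zeta):=e^{-w_0\zeta}f(\zeta)$. By~\eqref{eq:close}, $|h'/h|\le\eta$ in $\Re\zeta\ge K$. Together with~\eqref{eq:refl}, this gives
\[
 |h(\zeta)|\le C_\eta e^{\eta|\zeta|}\quad\mbox{ and }\quad|h(-\bar\zeta)|\le C_\eta e^{(2\Re w_0-1)\Re\zeta+\eta|\zeta|}
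\]
for $\Re\zeta\ge0$ and every small $\eta>0$. By P\'olya's theorem, the conjugate indicator diagram of an exponential polynomial is the convex hull of its exponents, see~\cite[Chp.~I]{L}. Hence all exponents of $h$ lie in the real interval $[1-2\Re w_0,0]$. If $w_0$ were the only exponent of $f$, then $h$ would be constant, because the root $w_0$ is simple. This contradicts $f(0)=0$ and $f(1)=1$.
\end{proof}

\subsection{The growth of the largest root}

We now exclude the competitor from Proposition~\ref{prop:blow} when $|x_0|<1/c_T$. The function
\[
 G(u):=1-u^{-\ell}-\sum_{j\in A}|\alpha_j|c_T^{-m_j}u^{j-\ell}
\]
is strictly concave for $u>0$. By the definition of $c_T$, it attains its maximum value $0$ at a unique point $w_c>1$. The equations $G(w_c)=G'(w_c)=0$ give
\[
 \ell w_c^{-\ell}=\sum_{j\in A}(j-\ell)|\alpha_j|c_T^{-m_j}w_c^{j-\ell}\ge1-w_c^{-\ell},
\]
so $w_c^\ell\le\ell+1$.

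\begin{lem}\label{lem:noroot}
One has $\rho\ge1/c_T$. If $|x|<1/c_T$, then $w_0=w(x)$ is a simple root of $H(x,\cdot)$, and no root $w_1$ of $H(x,\cdot)$ satisfies~\eqref{eq:segment}.
\end{lem}

\begin{proof}
Let $|x|<1/c_T$. On the circle $|u|=w_c$, we have
\[
 \Big|\sum_{j\in A}\alpha_jx^{m_j}u^j\Big|<w_c^\ell-1\le|u^\ell-1|.
\]
By Rouch\'e's theorem, $H(x,\cdot)$ has exactly $\ell$ roots $u$ in $|u|<w_c$. Each of them is non-zero and satisfies
\begin{equation}\label{eq:disc}
 |1-u^{-\ell}|=\Big|\sum_{j\in A}\alpha_jx^{m_j}u^{j-\ell}\Big|<1-w_c^{-\ell}\le\frac{\ell}{\ell+1}.
\end{equation}
Thus these roots lie in the $\ell$ disjoint sectors $|\arg u-2\pi l/\ell|<\beta$, where $\beta:=\pi/(2\ell)$. By continuity from $x=0$, each sector contains exactly one of them. The root in the sector $l=0$ is therefore simple and holomorphic in $x$, and it equals $w(x)$.

Suppose that a root $w_1$ satisfies~\eqref{eq:segment}. Then $|w_1|<|w_0|<w_c$, so $w_1$ lies in another sector. Hence $\ell\ge2$ and $|\arg w_1|>3\beta$. By~\eqref{eq:disc},
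\[
 |w_1|>\Big(\frac{\ell+1}{2\ell+1}\Big)^{1/\ell}>\max\Big\{2^{-1/\ell},\frac34\Big\}.
\]
Moreover, $w_0=(1-v)^{-1/\ell}$ with $|v|<\ell/(\ell+1)$. This binomial series has positive coefficients, so
\[
 |w_0-1|<(\ell+1)^{1/\ell}-1\le\sqrt3-1<3/4.
\]
If $\Re w_1\le0$, then~\eqref{eq:segment} gives $|w_1|\le|w_0-1|$, a contradiction. If $\Re w_1>0$, then $3\beta<\pi/2$, that is, $\ell\ge4$, and
\[
 2^{-1/\ell}\sin3\beta<|\Im w_1|=|\Im w_0|<(\ell+1)^{1/\ell}\sin\beta.
\]
This is impossible, since $\sin3\beta/\sin\beta=3-4\sin^2\beta>2>(2\ell+2)^{1/\ell}$ for $\ell\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The lower bound in~\eqref{eq:order} is~\eqref{eq:lower}. It shows that the sequence $x_n$ from Proposition~\ref{prop:blow} is bounded. By that proposition and Lemma~\ref{lem:noroot}, $x_n$ has no limit point in $|x|<1/c_T$. This proves the upper bound.

Assume that $\alpha_j\omega^{m_j}<0$ for all $j\in A$. For $0<t<1/c_T$, we have $H(\omega t,1)<0<H(\omega t,w_c)$, so $w(\omega t)\in(1,w_c)$. Since $H(\omega/c_T,u)=u^\ell G(u)$, it follows that $w(\omega t)\to w_c$ as $t\to1/c_T$. At the point $(\omega/c_T,w_c)$, we have $\partial_wH=0\ne\partial_xH$. Hence $w$ is not holomorphic at $\omega/c_T$, and $\rho=1/c_T$. Now~\eqref{eq:lower} gives $r_n/n^d\to c_T$. If $A=\{j\}$, such an $\omega$ always exists and $w_c^\ell=j/(j-\ell)$, which yields~\eqref{eq:single}.

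Finally, let $\mu_n$ converge along a subsequence, and let $\xi_i$ be the roots of $P_n$. For $l\ge2$,
\[
 \Big|n^{-l}\sum_i(z-\xi_i)^{-l}\Big|^{3/(2l)}\le n^{-3/2}\sum_i|z-\xi_i|^{-3/2},
\]
and the right-hand side tends to $0$ in $L^1_{loc}$. Thus $(D/n)^{l-1}C_{\mu_n}\to0$ locally in measure. Since $w_n(n^dz)=zC_{\mu_n}(z)$, the omitted terms in~\eqref{eq:ric}, evaluated at $n^dz$, tend to $0$ locally in measure. Then~\eqref{eq:Hn} gives $H(1/z,zC(z))=0$ a.e., which is~\eqref{eq:alg}.
\end{proof}

\subsection{A resonant operator}

Let $a=1/M$ with $M$ a large integer. Our model for $s$ is
\[
 s_0(y):=y(1-y)^{-a}e^{-y/2},\qquad\frac{s_0'(y)}{s_0(y)}=\frac{N(y)}{y(1-y)},
\]
where $N(y):=(1-y)(1-y/2)+ay$. The corresponding residues $J_n$ are shifted Laguerre polynomials of the type studied in~\cite{KM}. However, $s_0/s_0'$ is not a polynomial, since it has poles at the zeros of $N$. For small $a$ these zeros are real, and the smaller one is $y_0=1+2a+O(a^2)$. We shall keep all contours away from $[y_0,\infty)$ and then remove the poles by polynomial approximation.

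Put $y_*:=1+3a/2<y_0$ and $\xi:=z+1/2$. Then $|e^{zy}/s_0(y)|=e^{V(y,\xi)}$, where
\[
 V(y,\xi):=\Re(\xi y)-\log|y|+a\log|1-y|.
\]
We consider $\xi$ in the annulus $0.77\le|\xi-1/2|\le0.78$, which is disjoint from $[0,1]$. All $O$-terms refer to $a\to0$ and are uniform there. The saddle point equation $\xi=1/y+a/(1-y)$ has a solution $y(\xi)=1/\xi+O(a)$ which is analytic in $(\xi,a)$. Its height is
\begin{equation}\label{eq:height}
 m(\xi):=V(y(\xi),\xi)=1+\log|\xi|+O(a).
\end{equation}
The error term is $O(a)$ together with its first two derivatives, and it is invariant under $\xi\mapsto\bar\xi$.

\begin{lem}\label{lem:geom}
For every sufficiently small $a$, there is $b\in(0.27,0.28)$ such that
\begin{equation}\label{eq:between}
 V(y_*,-b)<m(-b)<V(1+a,-b),
\end{equation}
and such that, for all $\xi$ with $|\xi-1/2|=b+1/2$:
\begin{enumerate}
 \item[(i)] on the circle $|y|=|y(\xi)|$, the function $V(\cdot,\xi)$ attains its maximum only at $y(\xi)$, and this maximum is non-degenerate;
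 \item[(ii)] $V(y,\xi)<m(\xi)$ for all real $y$ with $y_*\le y\le|y(\xi)|$.
\end{enumerate}
\end{lem}

\begin{proof}
For $b\in[0.27,0.28]$,
\[
 V(1+a,-b)-V(y_*,-b)=a\Big(\frac{1+b}2-\log\frac32\Big)+O(a^2)>0 .
\]
As $a\to0$, the difference between $m(-b)$ and the mean of these two values of $V$ tends uniformly to $1+\log b+b$. This function is negative at $0.27$ and positive at $0.28$. Choosing $b$ so that the difference vanishes, we get~\eqref{eq:between}.

(i) Write $y=y(\xi)e^{\ii t}$ with $|t|\le\pi$. The point $y(\xi)$ stays away from $1$. Hence there is a fixed small $t_0>0$ such that $\partial_t^2V=-\cos t+O(a)<0$ for $|t|\le t_0$. Also $\partial_tV=0$ at $t=0$. For $|t|\ge t_0$, we have $V\le\cos t_0+\log|\xi|+O(a)<m(\xi)$.

(ii) Put $u:=\Re\xi\geq-b$. On the circle under consideration, $|\xi|^2=u+b+b^2$, where $1/3<b+b^2<2/5$.

First, let $u\le0$. For $y\ge y_*$, we have $\partial_yV=u-1/y+a/(y-1)<0$, so it suffices to consider $y=y_*$. The error term in~\eqref{eq:height} is an even function of $\arg(\xi-1/2)$, and so its derivative with respect to $u$ along the circle is $O(a)$. Therefore
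\[
 \frac{\dd}{\dd u}\big(m(\xi)-V(y_*,\xi)\big)=\frac1{2(u+b+b^2)}-y_*+O(a)>0,
\]
and the claim follows from the first inequality in~\eqref{eq:between}.

Next, let $u\ge0$ and $|y(\xi)|\ge y_*$. Then $|\xi|\le1+O(a)$, so $u\le2/3$. The function $uy-\log y$ is non-increasing for $0<y\le1/|\xi|$. Hence $V(y,\xi)\le u+O(a)$ on the segment in question, and
\[
 m(\xi)-V(y,\xi)\ge1+\tfrac12\log\big(u+\tfrac13\big)-u+O(a)\ge\tfrac13+O(a),
\]
where the last inequality follows from concavity on $[0,2/3]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Fix a small $a=1/M$ and $b$ as in Lemma~\ref{lem:geom}, and put $R:=b+1/2$.

\emph{Step 1: the contours.} Let $S:=\{\Re y\ge y_*,\ |\Im y|\le\delta\}$. By Lemma~\ref{lem:geom}(ii) and compactness, we can fix $\delta>0$ such that $V(y,\xi)<m(\xi)$ whenever $|z|=R$, $y\in S$, and $|y|\le|y(\xi)|$. For $|z|=R$, let $\Gamma_z$ be the positively oriented boundary of $\{|y|<|y(\xi)|\}\setminus S$. The function $V(\cdot,\xi)$ attains its maximum on $\Gamma_z$ only at the saddle point $y(\xi)$. All these contours, together with their interiors, lie in one simply connected domain $\Omega$ which is symmetric with respect to $\R$ and relatively compact in $\C\setminus[y_0,\infty)$.

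\emph{Step 2: the operator.} By Runge's theorem, $1/N$ is a locally uniform limit of polynomials $h$ on $\C\setminus[y_0,\infty)$. After symmetrizing and adding linear polynomials that tend to zero, we may assume that $h$ is real and agrees with $1/N$ at $0$ and $1$. Put $q(y):=y(1-y)h(y)$. Then $q'(0)=1$, and
\[
 \frac1q-\frac{s_0'}{s_0}=\frac{1/h-N}{y(1-y)}
\]
is holomorphic and arbitrarily small near $\overline\Omega$. Consequently,
\[
 e^{nzy}s(y)^{-n}=y^{-n}(1-y)^{an}e^{n(\xi y+E(y))},
\]
where $E$ is holomorphic in $\Omega$, real on $\Omega\cap\R$, and as small as we wish. We fix $h$ so that $E$ is small enough for the next two steps. These requirements do not depend on $n$.

\emph{Step 3: $n$ divisible by $M$.} Now $(1-y)^{an}$ is a polynomial, so $J_n$ may be computed by integrating over any $\Gamma_z$. We apply Lemma~\ref{lem:saddle} at each point of the circle $|z|=R$, treating a small change of $z$ as a part of the perturbation. By compactness, there is $\epsilon>0$ such that, for small $E$,
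\begin{equation}\label{eq:Jn}
 J_n(z)^2=\frac{\tilde y^{-2n}(1-\tilde y)^{2an}e^{2n(\xi\tilde y+E(\tilde y))}}{2\pi n\,\psi''(\tilde y)}\Big(1+O\Big(\frac1n\Big)\Big)
\end{equation}
uniformly for $R-\epsilon\le|z|\le R$. Here $\psi(y)=zy-\log s(y)$, and $\tilde y=\tilde y(z)$ is the perturbed saddle point. It is close to $1/\xi$, and $\psi''(\tilde y)$ is close to $\xi^2$.

As $z$ traverses the circle $|z|=R-\epsilon$, the point $\xi$ winds once around both $0$ and $1$. Hence $\tilde y$, $1-\tilde y$, and $\psi''(\tilde y)$ have winding numbers $-1$, $0$, and $2$ about the origin. By~\eqref{eq:Jn} and the argument principle, $J_n$ has $n-1$ roots in $|z|<R-\epsilon$. These are all its roots, and so $r_n\le(R-\epsilon)n$.

\emph{Step 4: $n\equiv1\pmod{2M}$.} Take $z=-R$, that is, $\xi=-b$. The contour $\Gamma_{-R}$ meets the branch cut $[1,\infty)$ only at $y_*$. Deform a small circle about the origin to $\Gamma_{-R}$ and the two sides of $[1,y_*]$. For every $n$, this gives the exact splitting
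\begin{equation}\label{eq:split}
 J_n(-R)=\frac1{2\pi\ii}\int_{\Gamma_{-R}}e^{-nRy}s(y)^{-n}\dd y-\frac{\sin(\pi an)}{\pi}\int_1^{y_*}e^{n(V(y,-b)+E(y))}\dd y .
\end{equation}
By~\eqref{eq:between}, $4\gamma:=V(1+a,-b)-m(-b)>0$, and we may assume that $|E|\le\gamma$. The first term in~\eqref{eq:split} is then $O(e^{n(m(-b)+\gamma)})$, whereas the last integral exceeds $e^{n(m(-b)+2\gamma)}$ for large $n$. For our $n$, $\sin(\pi an)=\sin(\pi a)>0$, so $J_n(-R)<0$. But $J_n$ is a real polynomial of even degree $n-1$ with a positive leading coefficient. Thus it has a root in $(-\infty,-R)$, and $r_n>Rn$.

\emph{Step 5: the measures.} Suppose that $\mu_n\to\mu$. By Step~3, $U_{\mu_n}(-R)\to U_\mu(-R)$ along the multiples of $M$, for which the sine in~\eqref{eq:split} vanishes. Hence
\[
 U_\mu(-R)\le m(-b)+\gamma-1.
\]
By Step~4, $\limsup U_{\mu_n}(-R)\ge m(-b)+2\gamma-1$. The supports are uniformly bounded by Theorem~\ref{thm:order}, so this contradicts~\eqref{eq:descent}.
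\end{proof}

\subsection{Non-resonant operators}

\begin{proof}[Proof of Theorem~\ref{thm:nonres}]
\emph{Step 1: the dominant saddle points.} Fix $z\ne0$. Let $Y(\sigma)$ be the inverse of $\sigma=s(y)e^{-zy}$ near the origin, and let $\varrho$ be its radius of convergence. In the disc $|\sigma|<\varrho$,
\[
 \sigma Y'\,\big(1-zq(Y)\big)=q(Y).
\]
Hence $Y$ omits the roots of $1-zq$. By uniqueness for this differential equation, $q(Y(\sigma))\ne0$ for $\sigma\ne0$. If $Y$ were entire, it would be a non-constant polynomial by Picard's theorem, and it could not omit a value. Thus $\varrho<\infty$.

The form $(1/q-z)\,\dd y$ pulls back to $\dd\sigma/\sigma$. In the metric $|1/q-z||\dd y|$, the zeros of $q$ and the point $\infty$ are at infinite distance. Therefore, at each $\sigma_0$ with $|\sigma_0|=\varrho$, the function $Y$ has a finite radial limit $y$ with $q(y)\ne0$. Near $\sigma_0$, $Y$ is a branch of the inverse of a function holomorphic at $y$. It continues holomorphically if $zq(y)\ne1$, and it has an algebraic branch point otherwise. So the circle of convergence carries finitely many singular points $\sigma_1,\dots,\sigma_m$, where $m\ge1$.

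The points $y_j:=Y(\sigma_j)$ are pairwise distinct. Otherwise, an arc of the circle with angle $t\in(0,2\pi)$ would be mapped to a closed curve over which the integral of $(1/q-z)\,\dd y$ equals $\ii t$. By the residue theorem, $q$ would be resonant.

\emph{Step 2: convergence.} Let $\Sigma$ be the finite set consisting of $0$ and the finite critical values of $1/q$. For $z\notin\Sigma$, the $y_j$ are simple saddle points of $\varphi(y)=zy-\log s(y)=-\log\sigma$. Push the circle $|\sigma|=\varrho$ slightly outwards, keeping the points $\sigma_j$ fixed and leaving them transversally. The image of this curve under $Y$ is a contour for~\eqref{eq:res} which satisfies the assumptions of Lemma~\ref{lem:saddle}, and $B(y_j)\ne0$.

Consequently, in a neighborhood of $z$ and outside finitely many analytic arcs,
\begin{equation}\label{eq:max}
 U_{\mu_n}\to\max_jv_j-1,
\end{equation}
where $v_j$ is the value of $\Re\varphi$ at the $j$th saddle point. Each $v_j$ is harmonic in $z$, and the derivatives $2\partial_zv_j=y_j$ are distinct. Hence $U_{\mu_n}$ converges a.e., and $\mu_n$ converges to a measure $\mu$.

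\emph{Step 3: absence of outlying roots.} Let $z_0\notin\supp\mu\cup\{0\}$. At a point $z\notin\Sigma$ close to $z_0$, we must have $m=1$, since otherwise $z\in\supp\mu$ by~\eqref{eq:max}. The single saddle point is $y(z)=C_\mu(z)$, which is holomorphic at $z_0$. Differentiating $zq(y(z))=1$, we see that $q'(y(z_0))\ne0$.

Note that $\varphi''=q'/q^2$ and $B'/B=(\tilde q-q')/q$. On a small circle about $z_0$ that avoids $\Sigma$, Lemma~\ref{lem:saddle} shows that $P_n\neq0$ for large $n$ and that
\[
 \frac{P_n'(z)}{P_n(z)}-ny(z)\to\Big(\frac{B'}{B}-\frac{\varphi'''}{2\varphi''}\Big)(y(z))\,y'(z)
\]
uniformly. Both $y(z)$ and the limit are holomorphic inside the circle. By the argument principle, $P_n$ has no roots there for large $n$. The roots of $P_n$ are uniformly bounded by Theorem~\ref{thm:order}, and they approach every point of $\supp\mu$. The claim about $r_n/n$ follows.

\emph{Step 4: genericity.} Write $q(y)=y\prod_i(1-y/t_i)$ with distinct $t_i$. The residues of $1/q$ are $1$ and
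\[
 c_i=-\prod_{l\ne i}(1-t_i/t_l)^{-1},\quad\mbox{ where }\quad\sum_ic_i=-1.
\]
Suppose that an integer combination $\sum n_ic_i$ is a constant function of the roots. Interchanging $t_i$ and $t_l$ gives $(n_i-n_l)(c_i-c_l)\equiv0$. As $t_i\to0$, we have $c_i\to-1$ and $c_l\to0$, so $n_i=n_l$. Hence the constant is an integer. Each of the countably many non-constant combinations is real only on a null set.
\end{proof}

\subsection{A support that disconnects the plane}

By~\eqref{eq:max}, the gradients of the competing exponents are the saddle points themselves. A bounded component of the complement of the support can therefore be created when one dominant saddle point lies inside the convex hull of the others.

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
\emph{Step 1: a model phase.} The function $\chi(x):=x/(1-x/2)^2$ is univalent in $|x|<2$. Define $\varphi$ by
\[
 \varphi(\chi(x)):=\frac{x^4}4-\log x .
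\]
Its saddle points are $y_j=\chi(x_j)$, where $x_j:=\ii^j$, $j=0,1,2,3$. Explicitly,
\[
 y_0=4,\qquad y_1=\overline{y_3}=\frac{-16+12\ii}{25},\qquad y_2=-\frac49,
\]
so $y_2$ is an interior point of the triangle with vertices $y_0,y_1,y_3$. On $|x|=1$, $\Re\varphi$ attains its maximum $1/4$ only at the points $x_j$. Near $x_j$,
\[
 \Re\varphi=\tfrac14+2\Re\big[(1-x/x_j)^2\big]+O(|x-x_j|^3).
\]
For small $\delta>0$, let $K$ be the closed Jordan domain obtained from $|x|\le1$ by removing the sets
\[
 \{0<|x-x_j|<\delta,\ |\arg(1-x/x_j)|>\pi/3\},\qquad j=0,1,2,3.
\]
Then $\Gamma:=\chi(\partial K)$ satisfies the assumptions of Lemma~\ref{lem:saddle} with all four saddle points.

\emph{Step 2: an omitted value of $\varphi'$.} As $x\to x_j$,
\[
 \varphi'(\chi(x))\sim-\frac{4(1-x/x_j)}{x_j\chi'(x_j)}.
\]
The number $x_j\chi'(x_j)$ is real for $j=0,2$, and it is a positive multiple of $-24\mp7\ii$ for $j=1,3$. In all cases it makes an angle smaller than $\pi/6$ with the real axis. Hence, on $\chi(K)$ and near the points $y_j$, the function $\varphi'$ takes no non-zero purely imaginary value. Elsewhere on $\chi(K)$, $|\varphi'|$ is bounded from below. Thus we can fix a small purely imaginary $z_0\ne0$ such that $\varphi'\ne z_0$ on $\chi(K)$.

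\emph{Step 3: raising the inner saddle point.} Let $v_j(z)$ be the real parts of the four critical values of $\varphi(y)+(z-z_0)y$. Then
\[
 v_j(z)=\tfrac14+\Re\big((z-z_0)y_j\big)+O(|z-z_0|^2).
\]
By the position of $y_2$, for a small fixed $\eta>0$,
\begin{equation}\label{eq:outer}
 v_2(z)<\max_{j\ne2}v_j(z)\quad\mbox{ for }|z-z_0|=\eta .
\end{equation}
Now add $\tau(1-x)(1+x^2)$ to $\varphi$, with $\tau>0$ small, and keep the notation. This increases $v_2(z_0)$ by $4\tau+O(\tau^2)$ and changes the other $v_j(z_0)$ by $O(\tau^2)$. Hence
\begin{equation}\label{eq:inner}
 v_2(z_0)>\max_{j\ne2}v_j(z_0),
\end{equation}
while~\eqref{eq:outer} and the condition $\varphi'\ne z_0$ persist.

\emph{Step 4: the operators.} The function $q_0:=1/(z_0-\varphi')$ is holomorphic on a simply connected neighborhood of $\chi(K)$, vanishes there only at $0$, and satisfies $q_0'(0)=1$. By Runge's theorem, it can be approximated near $\chi(K)$ by polynomials $q$ normalized as in~\eqref{eq:lin}. For such $q$, the phase $zy-\log s(y)$ differs from $\varphi(y)+(z-z_0)y$ by a constant and a small holomorphic function. Thus Lemma~\ref{lem:saddle} applies for $|z-z_0|\le\eta$, and~\eqref{eq:outer} and~\eqref{eq:inner} hold for the new critical values. This is true for every sufficiently good approximation, and hence for an open set of polynomials of some degree $k$.

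For any $\tilde q$, the function $B$ is holomorphic and non-zero on $\chi(K)\setminus\{0\}$. By~\eqref{eq:res}, every weak limit point $\mu$ of $\mu_n$ satisfies $U_\mu=\max_jv_j-1$ in $|z-z_0|<\eta$. Consider the component of the set $\{v_2>\max_{j\ne2}v_j\}$ that contains $z_0$. By~\eqref{eq:outer}, it is relatively compact in this disc. By Section~\ref{subsec:method}, it is disjoint from $\supp\mu$ and its boundary lies in $\supp\mu$. It is therefore a bounded component of $\C\setminus\supp\mu$.
\end{proof}

\section{Examples and remaining problems}\label{sec:ex}

For the Hermite operator $zD-D^2/2$ and the Laguerre operator $(z-\nu-1)D-zD^2$, formula~\eqref{eq:single} recovers the classical relations $r_n\sim\sqrt{2n}$ and $r_n\sim4n$. For $T=zD+\tilde q(D)$, where $\tilde q$ is any monic complex polynomial of degree $k\ge2$ with $\tilde q(0)=0$, it gives
\[
 r_n\sim k\Big(\frac n{k-1}\Big)^{(k-1)/k}.
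\]
The operator $z^3D^3+z^2D^4+zD^5$, one of Bergkvist's numerical examples, has $d=1/2$ and $A=\{4,5\}$. It does not satisfy the phase condition of Theorem~\ref{thm:order}. Still, taking $w=3/2$ in~\eqref{eq:cT} shows that $r_n<1.78\sqrt n$ for large $n$.

Theorems~\ref{thm:order} and~\ref{thm:counter} show that equation~\eqref{eq:alg} does not determine a probability measure, even among the limit points arising from a single operator. Theorems~\ref{thm:nonres} and~\ref{thm:cycle} together give a set of operators~\eqref{eq:lin} of positive measure for which the asymptotic zero distribution exists and is not supported on a tree. Neither phenomenon occurs in the non-degenerate case~\cite{BR}.

Two questions are left open. First, our counterexamples rely on Runge's theorem, and we do not know the least order $k$ for which (B1) or (B2) fails. Second, we have proved convergence of $\mu_n$ only within the class~\eqref{eq:lin}. It would be interesting to decide whether $\mu_n$ converges whenever $A$ has one element, and to find the analogue of the non-resonance condition for general $\ell$ and $d$.

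\end{document}
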